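\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}
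\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent \textbf{Proof:}~~}

\title{Miyamoto involutions of $\sigma$-type and\\ distinguished nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study $\sigma$-type Virasoro vectors of central charge
$c_m=1-6/((m+2)(m+3))$ in compact VOAs of OZ-type.
For every odd $m$ other than $1$, $3$, $7$ and $15$, we classify the
indecomposable sets of such vectors, together with the groups and the VOAs
they generate.
Apart from a single vector there are three cases.
Their groups are $\Sym_3$, $\Sym_4$ and $\Sym_5$, and they come from the
nilpotent orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$.
As an application, all these $\sigma$-involutions together generate a finite
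group whose only possible non-abelian composition factor is $\mathrm{A}_5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a vertex operator algebra (VOA) with a Virasoro vector $v$ that
generates the simple Virasoro VOA $L(c_m,0)$, where
\[
  c_m=1-\frac{6}{(m+2)(m+3)},\qquad m=1,2,3,\dots.
\]
Using the fusion rules, Miyamoto \cite{Mi} attached to $v$ an automorphism
$\tau_v$ of $V$.
If only the modules on a certain edge of the Kac table occur in $V$, then $v$
is called \textit{of $\sigma$-type}.
In this case $\tau_v$ is trivial and there is a second automorphism
$\sigma_v$, the \textit{$\sigma$-involution} of $v$ (see Theorem \ref{thm:miy}).
The basic problem is to determine, for $V$ of OZ-type, the groups generated by
$\sigma$-involutions and the VOAs generated by the corresponding vectors.

This problem has been solved for $m=1$.
Miyamoto \cite{Mi} proved that the $\sigma$-involutions are 3-transpositions,
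Matsuo \cite{Ma} classified the groups which occur in compact VOAs, and Jiang,
Lam and Yamauchi \cite{JLY1,JLY2} classified the VOAs without assuming
compactness.
The extension of Miyamoto's theory to other central charges was taken up by Lam
and Yamauchi \cite{LY1}.
They established the 3-transposition property for extendable vectors with
$m=3$ and gave examples; the classification in that case is recorded as open in
\cite{Y2}.
For $m=2$, $4$ and $6$, the Baby Monster and two of the Fischer groups are
realized in \cite{HLY1,HLY2,LY2} by vectors derived from Ising vectors.
We know of no published classification for any $m>1$.

In this paper we solve the problem for compact VOAs and for all odd $m$
except $1$, $3$, $7$ and $15$.
No rationality or $C_2$-cofiniteness is assumed.
Call a set $D$ of $\sigma$-type vectors \textit{indecomposable} if the group
$G_D$ generated by their $\sigma$-involutions preserves $D$ and is transitive
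on it.
We show in Theorem \ref{thm:main} that an indecomposable set with more than one
element is one of the following, and that all three occur.
\[
\begin{array}{c|c|c|c}
  G_D & |D| & \text{condition} & \text{nilpotent orbit}\\ \hline
  \Sym_3 & 3 & \text{none} & G_2(a_1)\\
  \Sym_4 & 6 & m\geq 11 & F_4(a_3)\\
  \Sym_5 & 10 & m\geq 39 & E_8(a_7)
\end{array}
\]
The sub VOA generated by $D$ is determined by $m$ and $|D|$.
In Theorem \ref{thm:group} we deduce that the group generated by all these
$\sigma$-involutions of $V$, with $m$ allowed to vary, is finite and has no
non-abelian composition factor other than $\mathrm{A}_5$.
The case $m=1$ is quite different, since every symmetric group occurs there.

The main step is to reverse the coset construction of Goddard, Kent and Olive
\cite{GKO}.
We keep the multiplicity spaces of $\la v\ra$ in $V$ and replace the Virasoro
modules by affine modules with the same fusion rules.
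This gives a larger VOA $U$ in which $V$ is the commutant of an affine $\slt$,
and $\sigma_v$ becomes the center of a long root $\mathrm{SU}(2)$.
Since $V_1=0$, the $\slt$ is distinguished in the Lie algebra $U_1$.
We then prove that the same $U$ serves for all conjugates of $v$.
Moving a vertex algebra structure across the multiplicity spaces of a Virasoro
sub VOA goes back to the commutant superalgebra of an Ising vector \cite{Y1}.
A $\sigma$-involution of a commutant is identified with the restriction of an
involution of an ambient VOA in \cite{HLY1,HLY2} and in \cite[Theorem 4.8]{LY3}.
There the ambient VOA is given, whereas here we have to construct it.

The paper is organized as follows.
Section 2 recalls the unitary series and the coset construction.
In Section 3 we construct $U$ and compare the extensions of conjugate vectors.
Section 4 contains the Lie theory, the examples and the classification.
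A lemma on four point functions, needed in Section 3, is proved in the Appendix.

\paragraph{Notation and terminology.}
All VOAs are over $\C$ and satisfy $V=\bigoplus_{n\geq 0}V_n$ and $V_0=\C\vac$.
We say that $V$ is \textit{of OZ-type} if $V_1=0$.
A \textit{compact} (or unitary) VOA is one equipped with a real form $V_\R$ on
which the invariant bilinear form with $(\vac\,|\,\vac)=1$ is positive definite.
A vector is \textit{real} if it lies in $V_\R$, and a subspace is \textit{real}
if it is spanned by real vectors.
Virasoro vectors are always real and quasi-primary.
We write $\w$ for the conformal vector, $L(n)=\w_{(n+1)}$, and $\la D\ra$ for
the sub VOA generated by $D$.

We use the following standard properties of a compact VOA $U$
(cf.~\cite{CKLW,DLin1}).
If $e$ is a Virasoro vector, then $\w-e$ is a Virasoro vector commuting with $e$.
The operators $e_{(1)}$ and $L(0)-e_{(1)}$ are semisimple with non-negative
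eigenvalues, and $\Ker\,(L(0)-e_{(1)})$ is a compact sub VOA with conformal
vector $e$.
The central charge of $e$ is positive unless $e=0$.
Every real Lie subalgebra $\fg$ of $U_1$ is reductive, with compact form
$\fg\cap U_\R$.
If $\fg$ is simple, then its level is a positive integer, it generates the
simple affine VOA, and $U$ is a sum of integrable modules.
For semisimple $\fg$, the Sugawara vector is denoted by $\w_\fg$.

\section{Virasoro vectors of $\sigma$-type}

\subsection{Unitary series and Miyamoto involutions}

From now on $m$ is odd.
For $1\leq r\leq m+1$ and $1\leq s\leq m+2$, set
\[
  h_{r,s}=\frac{(r(m+3)-s(m+2))^2-1}{4(m+2)(m+3)},\qquad
  L_{r,s}=L(c_m,h_{r,s}).
\]
These are all the irreducible $L(c_m,0)$-modules, and the only coincidences are
$L_{r,s}=L_{m+2-r,m+3-s}$.
Their fusion rules are the product of the $\slt$ fusion rules of level $m$ in
$r$ and of level $m+1$ in $s$ \cite{W}.
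Since $m$ is odd, each irreducible module is $L_{r,s}$ for exactly one pair
$(r,s)$ with $r$ odd.
We call this $s$ its \textit{label}.
Labels multiply by the fusion rules of level $m+1$.
The module category is modular \cite{H2}, and the dimension of $L_{r,s}$ in it is
\begin{equation}\label{eq:dim}
  d(L_{r,s})=[r]_{m+2}\,[s]_{m+3},\qquad
  [r]_N=\frac{\sin (r\pi/N)}{\sin(\pi/N)}.
\end{equation}

Let $v$ be a $c=c_m$ Virasoro vector of a compact VOA $V$.
It is \textit{of $\sigma$-type} if only the modules $L_{r,1}$ occur in $V$.
Equivalently, only the labels $1$ (for $r$ odd) and $m+2$ (for $r$ even) occur.

\begin{thm}[\cite{Mi}]\label{thm:miy}
  (1) The map $\tau_v$, acting as $(-1)^{s+1}$ on the submodules of label $s$,
  is an automorphism of $V$.
  \\
  (2) If $v$ is of $\sigma$-type, then the map $\sigma_v$, acting as
  $(-1)^{r+1}$ on the submodules $L_{r,1}$, is an automorphism of $V$.
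\end{thm}

Both maps preserve $V_\R$, and $g\sigma_vg^{-1}=\sigma_{gv}$ for every
automorphism $g$ preserving $V_\R$.

For any $c=c_m$ Virasoro vector $v$ we can write $V=\bigoplus_N N\otimes M^N$,
where $N$ runs over the irreducible $\la v\ra$-modules.
The space $M^N$ is graded by $L(0)-v_{(1)}$, with non-negative rational weights
and finite dimensional weight spaces.
All fusion multiplicities are at most one.
Fix a non-zero intertwining operator $\Y_{N,N'}^P$ whenever $P$ occurs in
$N\boxtimes N'$.
Then
\begin{equation}\label{eq:factor}
  Y(u\otimes \mu,z)(u'\otimes \mu')
  =\sum_P \Y_{N,N'}^P(u,z)u'\otimes I_{N,N'}^P(\mu,z)\mu' ,
\end{equation}
where, for homogeneous $\mu$ and $\mu'$,
\[
  I_{N,N'}^P(\mu,z)\mu'=\sum_{\delta\geq 0}\nu_\delta\, z^{\delta-\wt\mu-\wt\mu'}
  \quad\text{with $\nu_\delta\in M^P$ of weight $\delta$}
\]
(cf.~\cite[Theorem 2.10]{ADL}).
Indeed, if we pair the left side of \eqref{eq:factor} with a homogeneous
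functional on $M^P$ and remove the displayed power of $z$, we obtain an
intertwining operator of $\la v\ra$-modules.

\subsection{The coset construction}

Let $A_\ell(r)$, $1\leq r\leq \ell+1$, be the irreducible integrable module of
level $\ell$ over affine $\slt$ whose top level has dimension $r$.
Its top weight is $(r^2-1)/(4(\ell+2))$.
The VOA $A_\ell=A_\ell(1)$ has central charge $3\ell/(\ell+2)$.
By \cite{GKO}, for $\varepsilon=1,2$ we have
\begin{equation}\label{eq:gko}
  A_m(r)\otimes A_1(\varepsilon)
  =\bigoplus_{\substack{1\leq s\leq m+2\\ s\equiv r+\varepsilon-1\ (2)}}
  L_{r,s}\otimes A_{m+1}(s).
\end{equation}

A \textit{distinguished pair of level $m+1$} consists of a compact VOA $U$ and a
real subalgebra $\fa\cong\slt$ of $U_1$ of level $m+1$ whose centralizer in $U_1$
is zero.
A \textit{summand} of such a pair is a real subalgebra $\fs\cong \slt$ of $U_1$
of level one which is normalized by $\fa$.

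Let $\fs$ be a summand.
Then $\fa$ acts on $\fs$ through an isomorphism $p:\fa\to\fs$.
The subalgebra $\fs^c=\{a-p(a)\mid a\in\fa\}$ commutes with $\fs$ and has
level $m$, and $\fa$ is diagonal in $\fb_\fs=\fs^c\oplus\fs$.
We put
\[
  v(\fs)=\w_{\fb_\fs}-\w_\fa,\qquad z_\fs=\exp(\pi\sqrt{-1}\,h_{(0)}),
\]
where $h$ is a coroot of $\fs$.
Thus $z_\fs$ is the action of the central element $-1$ of the group
$\mathrm{SU}(2)$ of $\fs$.
It fixes $\fb_\fs$ pointwise.

\begin{lem}\label{lem:gko}
  Let $(U,\fa)$ be a distinguished pair of level $m+1$ with $m\geq 5$, and let
  $V=\com_U\la \fa\ra$.
  Let $\fs$ and $\ft$ be summands.
  \\
  (1) $V$ is a compact VOA of OZ-type.
  \\
  (2) $v(\fs)$ is a $c=c_m$ Virasoro vector of $\sigma$-type on $V$, and
  $\sigma_{v(\fs)}=z_\fs|_V$.
  \\
  (3) $\sigma_{v(\fs)}v(\ft)=v(z_\fs\ft)$.
  \\
  (4) If $v(\fs)=v(\ft)$, then $\fs=\ft$.
\end{lem}

\pf
(1) holds because $V_1$ centralizes $\fa$.
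As a module over $\la\fb_\fs\ra$, the space $U$ is a sum of modules
\eqref{eq:gko}.
Such a module meets $V$ only if $\varepsilon\equiv r \bmod 2$.
The intersection is then $L_{r,1}$, and $z_\fs$ acts on it as
$(-1)^{\varepsilon+1}$.
This proves (2), and (3) follows since $z_\fs$ fixes $\fa$.

Suppose $v(\fs)=v(\ft)$.
Then the zero-mode of $\w_{\fb_\fs}=\w_{\fb_\ft}$ is the identity on $\ft$.
The orthogonal complement of $\fb_\fs$ in $U_1$ is a sum of top levels
$\C^r\otimes\C^\varepsilon$.
Since $\ft$ is a 3-dimensional irreducible $\fa$-module, it can project
non-trivially only to those with $(r,\varepsilon)=(3,1)$, $(2,2)$ or $(4,2)$.
On these the zero-mode is at most $\frac{15}{4(m+2)}+\frac14<1$.
Hence $\ft\subset\fb_\fs$, and $\ft=\fs$ because $\ft$ has level one.
\qed

\section{Extension of a VOA by affine $\slt$}

In this section $V$ is a compact VOA of OZ-type and $v$ is a $c=c_m$ Virasoro
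vector of $\sigma$-type on $V$, with $m\geq 5$ odd.

\subsection{Construction}

Write $V=\bigoplus_{r=1}^{m+1}L_{r,1}\otimes M^r$.
Set $B=A_m\otimes A_1$ and $B^r=A_m(r)\otimes A_1(\varepsilon)$, where
$\varepsilon\equiv r \bmod 2$.
Let $\fa$ be the diagonal $\slt$ in $B_1$.
By \eqref{eq:gko},
\begin{equation}\label{eq:Br}
  B^r=\bigoplus_{s\ \mathrm{odd}}L_{r,s}\otimes A_{m+1}(s).
\end{equation}
We identify $L_{r,1}$ with the subspace of $B^r$ annihilated by all $a_{(j)}$
with $a\in\fa$ and $j\geq 0$.
Then $V$ is a subspace of
\begin{equation}\label{eq:U}
  U=U(v):=\bigoplus_{r=1}^{m+1}B^r\otimes M^r .
\end{equation}

When the commutant of $v$ has a suitable tensor category of modules, extensions
of this kind can be obtained by gluing as in \cite{CKM}.
We have no such hypothesis, so we give a direct proof.
The cancellation argument in it is the usual one from the theory of local
fields (cf.~\cite{DL,K}).

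\begin{thm}\label{thm:ext}
  The space $U$ has a structure of a compact VOA which extends those of $V$ and
  $B$.
  The pair $(U,\fa)$ is distinguished, $\com_U\la\fa\ra=V$, and $v=v(\fs)$ for
  the level one ideal $\fs$ of $B_1$.
\end{thm}

\pf
Let $\tilde\Y$ be an intertwining operator of $B$-modules from
$B^r\otimes B^{r'}$ to $B^{r''}$.
For $u\in L_{r,1}$, the operator $\tilde\Y(u,z)$ commutes with the modes of
$\fa$.
So $\tilde\Y$ restricts to an intertwining operator of $L(c_m,0)$-modules from
$L_{r,1}\otimes L_{r',1}$ to $L_{r'',1}$.
If $\tilde\Y\neq 0$, then $\tilde\Y(u,z)u'\ne 0$ for all non-zero $u$ and $u'$
\cite[Proposition 11.9]{DL}.
Hence restriction is injective.
Both spaces of intertwining operators have dimension given by the $\slt$ fusion
rule of level $m$ \cite{FZ,W}, so restriction is bijective.

Thus each operator $\Y_{r,r'}^{r''}$ in \eqref{eq:factor} has a unique extension
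$\tilde\Y_{r,r'}^{r''}$.
For $x=u\otimes\mu\in L_{r,1}\otimes M^r$ and
$b'\otimes\mu'\in B^{r'}\otimes M^{r'}$, define
\begin{equation}\label{eq:field}
  Y(x,z)(b'\otimes\mu')
  =\sum_{r''}\tilde\Y_{r,r'}^{r''}(u,z)b'\otimes I_{r,r'}^{r''}(\mu,z)\mu' .
\end{equation}
The total weight on $U$ is a non-negative integer, the weight spaces are finite
dimensional, and $U_0=\C\vac$.
Both factors in \eqref{eq:field} are lower truncated, and the powers of $z$ are
integral by homogeneity.
So $Y(x,z)$ is a field on $U$ extending the vertex operator of $V$.
The VOA $B$ acts on the first factors of \eqref{eq:U}.
Its fields are local with $Y(x,z)$, because $\tilde\Y$ is an intertwining
operator.
We use the following principle.
\begin{quote}
  $(*)$ Let $T=T(z_1,\dots,z_j)$ be a formal series with coefficients in
  $\End\, U$.
  Suppose that $TV=0$, and that for each $b\in B_1$ there is $N$ with
  $\prod_i(t-z_i)^N[Y(b,t),T]=0$.
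  Then $T=0$.
\end{quote}
Indeed, if $Tu=0$, then $\prod_i(t-z_i)^N\,T\,Y(b,t)u=0$.
The series $T\,Y(b,t)u$ has only finitely many negative powers of $t$.
If it were non-zero, its lowest coefficient would be annihilated by the monomial
$\prod_i(-z_i)^N$, which is impossible.
So the kernel of $T$ is a $B$-submodule containing $V$, and it is all of $U$.

Apply $(*)$ to $(z_1-z_2)^N[Y(x,z_1),Y(y,z_2)]$, where $x,y\in V$ and $N$ is
their order of locality on $V$.
It shows that the fields \eqref{eq:field} are mutually local.
Let $\partial$ be the sum of $L(-1)$ acting on $B^r$ and $L(-1)-v_{(0)}$ acting
on $M^r$.
Applying $(*)$ to $[\partial,Y(x,z)]-\frac{d}{dz}Y(x,z)$ gives translation
covariance.
The fields of $V\oplus B_1$ generate $U$ from $\vac$.
By the existence theorem \cite[Theorem 4.5]{K}, $U$ is a vertex algebra which
contains $V$ and $B$.
The sum of $\w_\fa$ and the conformal vector of $V$ is a conformal vector for
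the total weight.

Give $B^r$ the positive definite invariant Hermitian form extending that of
$L_{r,1}$, and give $U$ the product form.
The fields of $B$ have the required adjoints.
Let $x\in V$ be real and quasi-primary of weight $d$, and consider
\[
  T=\sum_{n}\bigl(x_{(n)}-(-1)^d(x_{(2d-2-n)})^\dagger\bigr)z^{-n-1}.
\]
Taking adjoints in the locality relations shows that $T$ is local with $B_1$.
The operators $x_{(n)}$ commute with the modes of $\fa$, and so do their
adjoints.
Hence all of them preserve $V$, and $TV=0$ since $V$ is compact.
By $(*)$ we have $T=0$.
Thus $L(n)^\dagger=L(-n)$ on $U$, and $U$ is generated by Hermitian
quasi-primary fields.
Therefore $U$ is compact \cite[Section 5]{CKLW}, compatibly with $V$ and $B$.

By \eqref{eq:Br} we have $\com_U\la\fa\ra=V$, and $v=v(\fs)$ by construction.
Finally, let $y\in U_1$ centralize $\fa$.
The map $\fa\to U_0$, $a\mapsto a_{(1)}y$, is $\fa$-equivariant and hence zero.
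So $y\in V_1=0$.
\qed

\subsection{Modules}

By \eqref{eq:Br} we have a decomposition
\begin{equation}\label{eq:X}
  U=\bigoplus_{s\ \mathrm{odd}}X_v^s\otimes A_{m+1}(s),\qquad
  X_v^s=\bigoplus_{r=1}^{m+1}L_{r,s}\otimes M^r ,
\end{equation}
in which each $X_v^s$ is a unitary $V$-module and $X^1_v=V$.

\begin{lem}\label{lem:irr}
  If $2s\neq m+3$, then $X_v^s$ is irreducible.
\end{lem}

\pf
For such $s$, the modules $L_{r,s}$, $1\leq r\leq m+1$, are pairwise
inequivalent.
Let $\xi\in L_{1,s}\otimes\vac$ be the highest weight vector.
It spans the lowest weight space of the isotypical component
$L_{1,s}\otimes M^1$.
So it is an eigenvector of every $V$-endomorphism of $X_v^s$.
By complete reducibility it is enough to show that $\xi$ generates $X^s_v$.

The submodule generated by $\xi$ has the form $\bigoplus_r L_{r,s}\otimes K^r$
with $K^r\subset M^r$.
Take non-zero $u\in L_{r,1}$ and $\mu\in M^r$.
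In \eqref{eq:field}, $\tilde\Y_{r,1}^r(u,z)$ annihilates no non-zero vector, and
$I_{r,1}^r(\mu,z)\vac$ starts with a non-zero multiple of $\mu$.
Hence the lowest coefficient of $Y(u\otimes\mu,z)\xi$ is $u'\otimes\mu$ with
$u'\neq 0$.
Thus $K^r=M^r$.
\qed
\medskip

Let $\cM$ be the set of odd positive integers other than $1$, $3$, $7$ and $15$.

\begin{prop}\label{prop:stable}
  Let $m,m'\in\cM$, and let $w$ be a $c=c_{m'}$ Virasoro vector of $\sigma$-type
  on $V$.
  Then $X_v^3$ is isomorphic to its $\sigma_w$-conjugate.
\end{prop}

\pf
Put $\kappa=m'+1$.
In this proof all labels, and the modules $L_{p,q}$, refer to $w$.
The labels in $V$ are $1$ and $\kappa+1$, and fusion with the label $\kappa+1$
sends $q$ to $\kappa+2-q$.
So the labels in an irreducible $V$-module lie in a set $\{q,\kappa+2-q\}$.
By Lemma \ref{lem:irr} this applies to $X_v^3$ and $X_v^5$.
If the two labels for $X_v^3$ are distinct, then the map which is $1$ on one of
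them and $-1$ on the other is the required isomorphism.
We assume instead that $X_v^3$ has the single label $q_0=\kappa/2+1$, and we
derive a contradiction.

Suppose first that $\kappa\equiv 2\bmod 4$, so that $q_0$ is even.
The automorphism $\tau_w$ of $U$ is $1$ on $\fa$ and $-1$ on
$X_v^3\otimes A_{m+1}(3)$.
The latter space contains the orthogonal complement
$\fk=\{(a,-ma)\mid a\in\slt\}$ of $\fa$ in $B_1=\slt\oplus\slt$.
It follows that $[\fk,\fk]\subset\fa$.
This is false, since $m^2\neq 1$.

Now suppose that $\kappa\equiv 0\bmod 4$.
Set $E=\Ker_U\,(L(0)-w_{(1)})$.
The zero-mode of $\w_\fa$ vanishes on $E$, so $E\subset V$.
Thus $E$ is a compact extension of $\la w\ra$ with labels $1$ and $\kappa+1$
only.
By \cite{DLin2} (see also \cite{KL}), a compact extension of $\la w\ra$ is
$\la w\ra$ or $\la w\ra\oplus L_{1,\kappa+1}$, apart from one exceptional
extension for each of $m'=9,10,27,28$.
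Only $m'=27$ is relevant here, and that extension contains the label $11$.
So $E$ is $\la w\ra$ or $\la w\ra\oplus L_{1,\kappa+1}$.

Choose a non-zero real eigenvector $x$ of $w_{(1)}$ in the lowest weight space of
$X_v^3\otimes A_{m+1}(3)$.
It is quasi-primary, and it generates a $\la w\ra$-module $N\cong L_{p,q_0}$
with $p$ odd.
Let $S$ be the set of irreducible summands of $N\boxtimes N$ which occur in the
products $a_{(j)}b$ with $a,b\in N$.
By the fusion rules of $A_{m+1}$, these products lie in the components $s=1,3,5$
of \eqref{eq:X}.
Hence the labels of the members of $S$ lie in a set
\begin{equation}\label{eq:five}
  \{1,\ \kappa+1,\ q_0,\ q_1,\ \kappa+2-q_1\}.
\end{equation}
Put $d_0=[q_0]_{\kappa+2}=1/\sin(\pi/(\kappa+2))$.
This is the largest of the numbers $[q]_{\kappa+2}$.
By \eqref{eq:dim}, \eqref{eq:five} and (1) of Lemma \ref{lem:app},
\[
  \frac12\,[p]_{m'+2}^2\,d_0^2=\frac12 d(N)^2\leq\sum_{P\in S}d(P)
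  \leq [p]_{m'+2}^2\,(2+3d_0).
\]
Therefore $(\kappa+2)/\pi<d_0\leq 3+\sqrt{13}$, which gives $\kappa\leq 18$.
Since $m'\in\cM$, the only possibility is $\kappa=12$.
In that case (2) of Lemma \ref{lem:app} shows that $S$ involves all seven labels
$1,3,\dots,13$.
This contradicts \eqref{eq:five}.
\qed

\subsection{Conjugate vectors}

\begin{prop}\label{prop:similar}
  Let $v'$ be a $c=c_m$ Virasoro vector of $\sigma$-type on $V$ such that
  $X^3_{v'}\cong X^3_v$ as $V$-modules.
  Then $v'=v(\fs')$ for a summand $\fs'$ of $(U(v),\fa)$.
\end{prop}

\pf
We work in $U=U(v)$.
The vector $\eta=v'+\w_\fa$ is a Virasoro vector of central charge $f(m)+f(1)$,
where $f(\ell)=3\ell/(\ell+2)$.
The space $\fe=\{y\in U_1\mid \eta_{(1)}y=y\}$ is a real Lie subalgebra
containing $\fa$.
Let $\fb$ be the sum of its 3-dimensional irreducible $\fa$-submodules.

Note that $h_{1,3}=1-2/(m+3)$.
By \eqref{eq:X} we have $\fb=\fa\oplus (Z\otimes\C^3)$, where $Z$ is the subspace
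of $X_v^3$ on which both $L(0)$ and $v'_{(1)}$ act as $h_{1,3}$.
We compute $Z$ inside $X^3_{v'}$, using the decomposition \eqref{eq:X} for $v'$.
Since $h_{1,3}<1$, it consists of highest weight vectors in the components with
$h_{r,3}=h_{1,3}$.
As $m\neq 3$, this forces $r=1$.
So $\dim Z=1$, and $\fb=\fa\oplus\fk$ with $\dim\fk=3$.

The space $[\fk,\fk]\subset\fe$ is a quotient of the $\fa$-module
$\Lambda^2\fk\cong\C^3$.
Hence $\fb$ is a real Lie subalgebra.
It is reductive and the centralizer of $\fa$ in it is zero.
Therefore $\fb\cong\slt\oplus\slt$, with $\fa$ diagonal.
The levels $\ell,\ell'\geq 1$ of the two ideals satisfy $\ell+\ell'=m+1$.
Since $\fb\subset\Ker\,(L(0)-\eta_{(1)})$, the vector $\eta-\w_\fb$ is a Virasoro
vector, and its central charge is
\[
  f(m)+f(1)-f(\ell)-f(\ell')\geq 0 .
\]
The function $f$ is strictly concave.
So $\{\ell,\ell'\}=\{m,1\}$, the central charge is zero, and $\eta=\w_\fb$.
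The level one ideal $\fs'$ of $\fb$ is a summand with $v(\fs')=v'$.
\qed
\medskip

Let $\Sigma(V)$ be the set of all Virasoro vectors of $\sigma$-type on $V$ whose
central charge is $c_{m'}$ for some $m'\in\cM$.
Let $G(V)$ be the group generated by $\sigma_w$, $w\in\Sigma(V)$.

\begin{thm}\label{thm:orbit}
  Let $v\in\Sigma(V)$.
  Every vector in the orbit $G(V)v$ is $v(\fs)$ for a unique summand $\fs$ of
  $(U(v),\fa)$.
\end{thm}

\pf
The construction of $U(v)$ is natural in the pair $(V,v)$.
So $X^3_{gv}$ is isomorphic to the $g^{-1}$-conjugate of $X_v^3$ for
$g\in G(V)$.
By Proposition \ref{prop:stable} it is isomorphic to $X_v^3$.
Now apply Proposition \ref{prop:similar} and (4) of Lemma \ref{lem:gko}.
\qed

\section{Classification}

\subsection{Distinguished $\slt$-subalgebras}

Let $\fg$ be a simple Lie algebra with a fixed compact form.
Let $\fa\cong\slt$ be a real subalgebra whose centralizer in $\fg$ is zero, so
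that its non-zero nilpotent elements are distinguished.
The centralizer $\Gamma$ of $\fa$ in the adjoint group is finite and lies in the
compact form.
It is the component group of the nilpotent orbit.
We recall the following facts (see \cite[Chapter 8]{CM} and \cite{So}).
\begin{itemize}
\item
  For $\fg=\mathfrak{sl}_N$, the natural module is irreducible over $\fa$.
  For $\mathfrak{sp}_{N}$ (resp.\ $\mathfrak{so}_N$), it is a sum of irreducible
  modules of distinct even (resp.\ odd) dimensions.
\item
  For exceptional $\fg$, the group $\Gamma$ is a symmetric group $\Sym_n$ with
  $n\leq 5$.
  We have $n=5$ exactly for $E_8(a_7)$, and $n=4$ exactly for $F_4(a_3)$.
  In types $G_2$ and $F_4$, the only other distinguished orbit with $n\geq 3$ is
  $G_2(a_1)$, where $n=3$.
\end{itemize}
The $\slt$-subalgebras of Dynkin index one are the long root subalgebras
\cite{Dy}.
Let $\cS(\fg,\fa)$ be the set of real long root subalgebras $\fs$ normalized by
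$\fa$.
We write $z_\fs\in\Gamma$ for the image of the central element of the
corresponding $\mathrm{SU}(2)$.

\begin{lem}\label{lem:lie}
  One of the following holds.
  \\
  (1) $z_\fs\ft=\ft$ for all $\fs,\ft\in\cS(\fg,\fa)$.
  \\
  (2) $\fg$ is exceptional, $\Gamma\cong\Sym_n$ with $n\in\{3,4,5\}$, and
  $\fs\mapsto z_\fs$ is a $\Gamma$-equivariant bijection from $\cS(\fg,\fa)$ onto
  the set of transpositions.
\end{lem}

\pf
Let $\fg$ be classical with natural module $Q$, and let $\fs\in\cS(\fg,\fa)$.
The subspace $\fs Q$ is $\fa$-invariant.
For $\mathfrak{sl}_N$ it has dimension $2$, so $N=2$.
For $\mathfrak{sp}_N$ it is the unique irreducible summand of dimension $2$, and
this determines $\fs$.
For $\mathfrak{so}_N$ it has dimension $4$, so it is the sum of the summands of
dimensions $3$ and $1$, and $\fs$ is one of the two ideals of the corresponding
$\mathfrak{so}_4$.
In each case distinct members of $\cS(\fg,\fa)$ commute, and (1) holds.

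Let $\fg$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.
The fixed point subalgebra of $z_\fs$ is $\fs\oplus\fc$, where $\fc$ is simple of
type $\tilde A_1$ (short roots), $C_3$, $A_5$, $D_6$ or $E_7$, respectively.
So $z_\fs$ is an involution which determines $\fs$.
If $\Gamma$ is abelian or $\cS(\fg,\fa)$ is empty, then (1) follows.
Otherwise the $z_\fs$ form a non-empty union of conjugacy classes of $\Sym_n$
with $n\geq 3$.
It remains to exclude double transpositions, which exist only for $F_4(a_3)$ and
$E_8(a_7)$.

Suppose that $\fs\ne\ft$ and that $z_\fs$ commutes with $z_\ft$.
Then $z_\fs$ normalizes $\ft$.
It commutes with $\fa$, which acts irreducibly on $\ft$, so it is trivial on
$\ft$.
Thus $\ft\subset\fs\oplus\fc$, and $\ft\subset\fc$ since $\ft$ has index one.
Hence $\fs$ and $\ft$ commute.
If the double transpositions occurred, we would obtain three mutually commuting
long root subalgebras with $z_{\fs_1}z_{\fs_2}z_{\fs_3}=1$.
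The adjoint groups of types $F_4$ and $E_8$ are simply connected.
So $(h_1+h_2+h_3)/2$ would lie in the coroot lattice, where $h_i$ is a coroot of
$\fs_i$.
This lattice is even, but that vector has squared norm $3/2$, a contradiction.
\qed
\medskip

Let $(\fg_n,\fa_n)$, for $n=3,4,5$, be the pairs corresponding to $G_2(a_1)$,
$F_4(a_3)$ and $E_8(a_7)$.
Put $\cS_n=\cS(\fg_n,\fa_n)$, and let $\iota_n$ be the Dynkin index of $\fa_n$
in $\fg_n$.

\begin{lem}\label{lem:chain}
  The three pairs satisfy (2) of Lemma \ref{lem:lie}, and
  $(\iota_3,\iota_4,\iota_5)=(4,12,40)$.
  There are embeddings $\fg_3\subset\fg_4\subset\fg_5$ for which
  $\cS_3\subset\cS_4\subset\cS_5$.
\end{lem}

\pf
We denote modules by their dimensions.
Under $\fa_3$ we have $7=3+3+1$ and $14=5+3+3+3$, so $\iota_3=4$.
Every involution of the group $G_2$ is the central element of a long root
$\mathrm{SU}(2)$.
Hence the three involutions in $\Gamma\cong\Sym_3$ give three members of $\cS_3$.

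We use the subalgebras $G_2\oplus A_1\subset F_4$, with indices $1$ and $8$, and
$F_4\oplus G_2\subset E_8$, with indices $1$ and $1$ \cite{Dy}.
The branching rules are
\[
\begin{array}{c}
  52=(14,1)+(1,3)+(7,5),\qquad 26=(7,3)+(1,5),\medskip\\
  248=(52,1)+(1,14)+(26,7).
\end{array}
\]
The diagonal of $\fa_3$ and $A_1$ has no invariants in $52$, and its centralizer
contains $\Sym_3$.
So it is $\fa_4$.
Thus $\iota_4=4+8$ and $\cS_3\subset\cS_4$, and (2) of Lemma \ref{lem:lie} holds
for $\fa_4$.
Under $\fa_4$, the module $26$ has only summands of dimensions $1$, $3$ and $5$.
The principal $\slt$ of $G_2$ has index $28$ and is irreducible on $7$.
Hence its diagonal with $\fa_4$ has no invariants in $248$.
The centralizer of this diagonal contains $\Sym_4$, so it is $\fa_5$.
Thus $\iota_5=12+28$ and $\cS_4\subset\cS_5$, and (2) holds for $\fa_5$.
\qed

\subsection{Three series of VOAs}

Let $n\in\{3,4,5\}$, and let $m\geq 5$ be odd with $m+1\geq\iota_n$.
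Consider the compact VOA
\begin{equation}\label{eq:model}
  U_n(m)=L_{\hat{\fg}_n}(1,0)\otimes A_{m+1-\iota_n},
\end{equation}
where the second factor is omitted if $m+1=\iota_n$.
Let $\fa$ be the diagonal of $\fa_n$ and the $\slt$ of the second factor.
Then $(U_n(m),\fa)$ is a distinguished pair of level $m+1$, and the members of
$\cS_n$ are summands.
We define
\[
  D_n(m)=\{v(\fs)\mid\fs\in\cS_n\},\qquad W_n(m)=\la D_n(m)\ra .
\]

Let $D$ be a set of $\sigma$-type vectors of a VOA, and let $G_D$ be the group
generated by $\sigma_v$, $v\in D$.
We call $D$ \textit{closed} if $G_DD=D$, and \textit{indecomposable} if moreover
$G_D$ is transitive on $D$.
We say that $D$ is \textit{of type $\Sym_n$} $(n\geq 3)$ if its elements can be
indexed bijectively as $v_t$ by the transpositions $t$ of $\Sym_n$ so that
$\sigma_{v_t}v_{t'}=v_{tt't}$.

In that case $\sigma_{v_t}\sigma_{v_{t'}}\sigma_{v_t}=\sigma_{v_{tt't}}$, and
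these relations include the Coxeter relations.
So $t\mapsto\sigma_{v_t}$ extends to a homomorphism from $\Sym_n$ onto $G_D$.
It is injective, because $\Sym_n$ acts faithfully on its transpositions.
Thus a set of type $\Sym_n$ is indecomposable, and $G_D\cong\Sym_n$.

Lemmas \ref{lem:gko} and \ref{lem:chain} give the following.

\begin{prop}\label{prop:exist}
  $W_n(m)$ is a compact VOA of OZ-type.
  The set $D_n(m)$ consists of $c=c_m$ Virasoro vectors of $\sigma$-type on
  $W_n(m)$, and it is of type $\Sym_n$.
\end{prop}

\subsection{Groups generated by $\sigma$-involutions}

Let $V$ be a compact VOA of OZ-type.

\begin{prop}\label{prop:closed}
  Let $D$ be a closed subset of a $G(V)$-orbit in $\Sigma(V)$.
  Then $D$ is a disjoint union of subsets $D_j$, each of which is a single vector
  or of type $\Sym_n$ with $n\in\{3,4,5\}$.
  If $i\ne j$, then $G_{D_i}$ fixes every vector of $D_j$.
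\end{prop}

\pf
Fix $v\in D$ and put $U=U(v)$.
By Theorem \ref{thm:orbit} and Lemma \ref{lem:gko}, we may identify $D$ with a set
of summands of $(U,\fa)$, with $\sigma_{v(\fs)}$ acting as $z_\fs$.

The reductive Lie algebra $U_1$ is semisimple, since its center centralizes
$\fa$.
The level of a summand $\fs$ is the sum, over the simple ideals $\fg$ of $U_1$,
of the level of $\fg$ times the Dynkin index of the projection of $\fs$ to $\fg$.
This sum is $1$.
So $\fs$ is a long root subalgebra of a single ideal $\fg$, and $z_\fs$ is trivial
on the other ideals.
The projection of $\fa$ to $\fg$ has zero centralizer in $\fg$, and so Lemma
\ref{lem:lie} applies to $\fg$.

In case (1) of that lemma, the members of $D$ in $\fg$ give single vectors $D_j$.
In case (2), they correspond to a set of transpositions in $\Sym_n$, $n\leq 5$,
which is closed under conjugation by its own elements.
Such a set consists of all transpositions of the symmetric groups on some
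mutually disjoint sets of letters.
These sets of letters give the remaining subsets $D_j$.
\qed

\begin{thm}\label{thm:main}
  Let $m$ be odd and $m\neq 1,3,7,15$.
  Let $V$ be a compact VOA of OZ-type, and let $D$ be an indecomposable set of
  $c=c_m$ Virasoro vectors of $\sigma$-type on $V$ with $|D|>1$.
  Then there is $n\in\{3,4,5\}$ such that the following hold.
  \\
  (1) $G_D\cong\Sym_n$, and $v\mapsto\sigma_v$ is a bijection from $D$ onto the
  set of transpositions.
  \\
  (2) $m\geq 11$ if $n=4$, and $m\geq 39$ if $n=5$.
  \\
  (3) There is an isomorphism $\la D\ra\cong W_n(m)$ which maps $D$ onto $D_n(m)$.
  \\
  Conversely, every pair $(n,m)$ allowed by (2) occurs.
\end{thm}

\pf
Proposition \ref{prop:closed} shows that $D$ is of type $\Sym_n$ with
$n\in\{3,4,5\}$.
This proves (1).
The converse is Proposition \ref{prop:exist}.

We keep the notation of the previous proof.
Let $\fh$ be the Lie subalgebra of $U_1$ generated by the summands which
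correspond to $D$.
It is real and perfect, hence semisimple.
As before, each of these summands is a long root subalgebra of a simple ideal of
$\fh$ of level one.
The inner automorphisms $z_\fs$ of $\fh$ permute the summands transitively, so
$\fh$ is simple.

Since $\fa$ normalizes $\fh$, each $a\in\fa$ is uniquely a sum $a'+a''$, where
$a'\in\fh$ and $a''$ centralizes $\fh$.
The maps $a\mapsto a'$ and $a\mapsto a''$ are Lie algebra homomorphisms.
Denote their images by $\fa'$ and $\fa''$.
The centralizer of $\fa'$ in $\fh$ is zero.
The pair $(\fh,\fa')$ satisfies (2) of Lemma \ref{lem:lie}, and its group
$\Gamma$ contains $\Sym_n$.
We claim that $(\fh,\fa')\cong(\fg_n,\fa_n)$.

This is clear for $n=5$.
For $n=4$, the only other candidate is $(\fg_5,\fa_5)$.
All subsets of $\cS_5$ which correspond to the transpositions of a subgroup
$\Sym_4$ are conjugate under $\Gamma$.
By Lemma \ref{lem:chain}, one of them is $\cS_4$, which lies in $\fg_4$.
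So none of them generates $\fg_5$, and this candidate is excluded.
For $n=3$, the three summands are $\fs$, $\ft$ and $z_\fs\ft$, so $\fh$ is
generated by $\fs$ and $\ft$.
Thus $\fh$ is generated by four long root elements.
Such elements $y$ are extremal, that is, $[y,[y,\fh]]\subset\C y$.
A complex Lie algebra generated by four extremal elements has dimension at most
$28$ \cite{CSUW}.
Since $\fh$ is exceptional, it is of type $G_2$, and $\fa'$ corresponds to
$G_2(a_1)$.
This proves the claim.

By counting, the summands corresponding to $D$ now exhaust $\cS_n$.
The level of $\fa'$ is $\iota_n$.
So either $\fa''=0$ and $m+1=\iota_n$, or $\fa''$ has positive level
$m+1-\iota_n$.
This proves (2).
The sub VOA generated by $\fh\oplus\fa''$ is isomorphic to $U_n(m)$, compatibly
with $\fa$ and $\cS_n$.
The isomorphism maps $D$ onto $D_n(m)$, and (3) follows.
\qed

\begin{thm}\label{thm:group}
  Let $V$ be a compact VOA of OZ-type.
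  Then $\Sigma(V)$ and $G(V)$ are finite, and the following hold.
  \\
  (1) For each $G(V)$-orbit $D$ in $\Sigma(V)$, the normal subgroup $G_D$ is an
  elementary abelian $2$-group, or a direct product of copies of one of $\Sym_3$,
  $\Sym_4$ and $\Sym_5$.
  \\
  (2) Every composition factor of $G(V)$ is $\Z_2$, $\Z_3$ or $\mathrm{A}_5$.
  \\
  (3) $G(V)$ is solvable if $\Sigma(V)$ has no vector of central charge $c_m$
  with $m\geq 39$.
\end{thm}

\pf
Let $v\in\Sigma(V)$.
We have $0<h_{2,1}<1<h_{r,1}$ for $r\geq 3$, and $L_{1,1}$ has no vector of
weight one.
So $1$ is not an eigenvalue of $v_{(1)}$.
The differential at $v$ of the map $y\mapsto y_{(1)}y-2y$ on $V_2$ is
$2(v_{(1)}-1)$.
Hence $v$ is an isolated zero of this polynomial map, and $\Sigma(V)$ is finite.

Let $D$ be an orbit.
The subsets $D_j$ of Proposition \ref{prop:closed} are the $G_D$-orbits on $D$,
so $G(V)$ permutes them transitively.
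The groups $G_{D_j}$ commute with each other.
Either all of them have order at most $2$, or all of them are isomorphic to the
same center-free group $\Sym_n$.
This proves (1).
The group $G(V)$ is the product of the finitely many finite normal subgroups
$G_D$.
So it is finite and satisfies (2), and (3) follows from (2) of Theorem
\ref{thm:main}.
\qed

\begin{rem}
The bound in (3) of Theorem \ref{thm:group} is sharp.
The VOA $W_5(39)$ lies in the commutant of $A_{40}$ in the $E_8$ lattice VOA,
and its ten generators give the group $\Sym_5$.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} is false for $m=1$ by \cite{Ma}, and for $m=3$ by the
examples in \cite{LY1}.
The values $m=7$ and $m=15$ are excluded only because of Proposition
\ref{prop:stable}, and we do not settle them.
We do not treat even $m$, for which $\sigma$-type refers to the other edge of
the Kac table and sporadic groups occur \cite{HLY1,HLY2,LY2}.
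\end{rem}

\appendix
\section{Appendix}

Here we prove the lemma used in Proposition \ref{prop:stable}.
It says that many fusion channels must occur in the product of a module with
itself.
Results of this kind are known when the commutant is rational (cf.~\cite{Lin}).
Our argument uses only the tensor category of the Virasoro VOA, for which we
refer to Huang \cite{H1,H2}.

Let $U$ be a compact VOA and $w$ a $c=c_{m'}$ Virasoro vector, with $m'$ odd.
Put $L=\la w\ra$.
Let $J=L_{1,m'+2}$ be its non-trivial simple current, so that $J\boxtimes J\cong L$.
Let $x\neq 0$ be a real, homogeneous, quasi-primary vector which is a highest
weight vector for $L$, and let $N$ be the $L$-module generated by $x$.
Let $S$ be the set of irreducible summands of $N\boxtimes N$ which occur in the
products $a_{(j)}b$ with $a,b\in N$.

\begin{lem}\label{lem:app}
  Suppose that $E=\Ker\,(L(0)-w_{(1)})$ is $L$ or $L\oplus J$.
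  \\
  (1) $\sum_{P\in S}d(P)\geq d(N)^2/2$.
  \\
  (2) If $m'=11$, then $S$ contains every irreducible summand of $N\boxtimes N$.
\end{lem}

\pf
In the decomposition of $U$ with respect to $L$, the submodule generated by $x$
is $N\otimes\mu$ for a vector $\mu$ of some weight $\delta$.
Let $u=(u_0,u_1,u_2,u_3)$, where $u_1,u_2,u_3\in N$ and $u_0$ is in the
restricted dual of $N$.
We extend $u_0$ to $U$ by orthogonal projection.
Then
\[
  R(u;t)=\la u_0,Y(u_1,1)Y(u_2,t)u_3\ra
\]
is a rational function of $t$.
For irreducible summands $P$ and $Q$ of $N\boxtimes N$, put
\[
\begin{array}{l}
  F_P(u;t)=\la u_0,\Y_{N,P}^N(u_1,1)\Y_{N,N}^P(u_2,t)u_3\ra,\medskip\\
  F^Q(u;t)=\la u_0,\Y_{Q,N}^N(\Y_{N,N}^Q(u_1,1-t)u_2,t)u_3\ra .
\end{array}
\]
These converge for $0<t<1$ and $1/2<t<1$, respectively.
For fixed $t$ with $1/2<t<1$, each of the two families is linearly independent
as a family of functions of $u$, and represents a basis of
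$\Hom(N\boxtimes N\boxtimes N,N)$.
They are related by $F_P=\sum_Q\phi_{PQ}F^Q$, where $(\phi_{PQ})$ is an
invertible constant matrix.

By \eqref{eq:factor} and the associativity of $U$, the expansions of $R$ at $t=0$
and at $t=1$ have the forms
\begin{equation}\label{eq:two}
  R=\sum_{P\in S}F_P\,G_P,\qquad R=\sum_Q F^Q\,G^Q .
\end{equation}
Here $G_P$ and $G^Q$ are formal Puiseux series in $t$ and in $1-t$, respectively,
and they do not depend on $u$.
Let $\lambda_Q$ be the coefficient of $(1-t)^{-2\delta}$ in $G^Q$.
It comes from the weight zero term of $I_{N,N}^Q(\mu,1-t)\mu$.
So $\lambda_Q=0$ unless $Q$ occurs in $E$.
Moreover, $\lambda_L\neq 0$ because $(x\,|\,x)\neq 0$.

Consider the matrix with rows indexed by $u$ and with columns $R$ and $F_P$,
$P\in S$.
By the first equation of \eqref{eq:two}, all its minors of size $|S|+1$ vanish as
series in $t$.
These minors are analytic on $0<t<1$.
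So they vanish there, and hence also as series in $1-t$.
The columns $F^Q$ are linearly independent over the field of formal Puiseux
series in $1-t$, since one of their maximal minors is a non-zero analytic
function.
The same is then true of the columns $F_P$.
Therefore $R$ is a linear combination of the $F_P$, $P\in S$, over this field.
By the second equation of \eqref{eq:two}, the vector $(G^Q)_Q$ is a combination
of the constant vectors $(\phi_{PQ})_Q$, $P\in S$.
Taking the coefficient of $(1-t)^{-2\delta}$, we obtain
\begin{equation}\label{eq:span}
  \lambda_LF^L+\lambda_JF^J\in\sum_{P\in S}\C F_P ,
\end{equation}
where the second term is absent if $J$ does not occur in $N\boxtimes N$.

The module $N$ is self-dual, so rigidity identifies
$\Hom(N\boxtimes N\boxtimes N,N)$ with $\End(N\boxtimes N)$.
Up to non-zero scalars, $F_P$ corresponds to the projection onto $P$, and $F^L$
to the identity.
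The element $F^J$ corresponds to a composite
\[
  T:\ N\boxtimes N\longrightarrow N\boxtimes J\boxtimes N
  \longrightarrow N\boxtimes N
\]
of maps induced by isomorphisms $N\to N\boxtimes J$ and $J\boxtimes N\to N$.
Since $N$ is irreducible and $J\boxtimes J\cong L$, the square of $T$ is a
non-zero scalar, and we normalize it to be $1$.
The categorical trace of $T$ factors through $\Hom(L,J)=0$, so it vanishes.
Hence each of the two eigenspaces of $T$ has dimension $d(N)^2/2$.

By \eqref{eq:span}, an endomorphism $1+\lambda T$ vanishes on every summand of
$N\boxtimes N$ outside $S$.
It is invertible on at least one eigenspace of $T$, and this proves (1).
If $\lambda_J=0$, then $\lambda=0$ and $S$ contains every summand.

Finally, let $m'=11$ and $E=L\oplus J$.
The highest weight vector $y$ of $J\subset E$ is quasi-primary of weight $33$.
For $j=2\,\wt x-34$, skew-symmetry gives $2x_{(j)}x\in L(-1)U$, because $j$ is
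even.
Hence $(y\,|\,x_{(j)}x)=0$.
A non-zero intertwining operator of irreducible Virasoro modules has a non-zero
matrix coefficient on the three highest weight vectors.
So the weight zero term of $I_{N,N}^J(\mu,z)\mu$ vanishes, and $\lambda_J=0$.
This proves (2).
\qed

\end{document}
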